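\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\V}{\mathbb V}
\newcommand{\rM}{\mathrm M}
\newcommand{\rC}{\mathrm C}
\newcommand{\rA}{\mathrm A}
\newcommand{\rB}{\mathrm B}
\newcommand{\sK}{\mathsf K}
\newcommand{\sI}{\mathsf I}
\newcommand{\sJ}{\mathsf J}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title{Stability and instability of conjugated infinite elements for the transient scattering of acoustic waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the coupling of finite elements and conjugated infinite elements for the three dimensional wave equation. The Astley--Leis elements are commonly regarded as stable in the time domain when their mass matrix vanishes, as it does on a sphere with radial rays. We prove that this is false. There are one homogeneous penetrable ball and one smooth pulse for which the semidiscrete solution grows exponentially, for every radial order $n\ge2$ and all sufficiently fine meshes. The proof rests on a closed formula for the discrete reflection coefficient in terms of a truncated exponential series. We then show that the method nevertheless converges on bounded time intervals, on any smooth envelope of positive curvature with normal rays. If the weight is removed from the test functions, the method is stable for all times, and it converges uniformly in time even when the scatterer is trapping.
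\end{abstract}

\section{Introduction}

Infinite elements are one of the standard tools of engineering acoustics for radiation and scattering problems. The scatterer is enclosed in a convex surface, called the envelope, and the finite element mesh is continued to infinity along rays. The conjugated, or Astley--Leis, elements \cite{AsMaCo1994, Leis1986, Astley2000} lead to sparse matrices that do not depend on the frequency. They can therefore be used in the time domain, as proposed in \cite{Astley1996, AsCoCr1998}.

Transient computations with these elements can blow up. Astley and Hamilton \cite{AsHa2006} traced the instability to the mass matrix of the infinite elements, and the resulting restrictions on the geometry still motivate new formulations \cite{Bizzarri}. The mass matrix vanishes when the rays are normal to the surfaces of constant phase. The model case is a sphere with radial rays, which is taken to be the safe configuration. As far as we know, it has not been decided whether a vanishing mass matrix is sufficient for stability, and the transient method has not been proved to converge in any geometry. The convergence theory of \cite{DeGe1998, DeIh2001} deals with a fixed frequency and a separable envelope. This article answers both questions.

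The method is easy to describe informally. Let $u$ be the acoustic field, let $\mu(x)$ be the distance from $x$ to the region enclosed by the envelope, and set $\rho=1/(1+\mu)$. Outside the envelope, the field in retarded time, $\phi(t,x)=u(t+\mu(x),x)$, satisfies
\[
2\partial_\mu\phi_t+(\Delta\mu)\,\phi_t=\Delta\phi .
\]
The elements of radial order $n$ approximate $\phi$ on each ray by a combination of $\rho,\rho^2,\dots,\rho^n$. The equation is tested with the same functions multiplied by $\rho^\sigma$. The Astley--Leis method is the choice $\sigma=2$. We will also study $\sigma=0$, whose time-harmonic version is the unweighted conjugated element considered in \cite{Gerdes1998, ShBa1998}.

Sections \ref{sec:cont} and \ref{sec:semi} introduce the continuous and the semidiscrete problems. The main results are the following.
\begin{itemize}
\item[(a)] On a sphere, the Astley--Leis method is exponentially unstable for every order $n\ge2$ and all sufficiently fine meshes. One scatterer and one source serve for all orders (Section \ref{sec:inst}).
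\item[(b)] On any smooth envelope of positive curvature, its growth rate is bounded independently of the mesh and the order (Section \ref{sec:wp}). On bounded time intervals it converges faster than any power of $1/n$, up to the finite element error (Section \ref{sec:approx}).
\item[(c)] For $\sigma=0$ the same estimates hold with constants that do not depend on time. The error tends to zero uniformly on $[0,\infty)$, with no nontrapping hypothesis (Sections \ref{sec:wp} and \ref{sec:approx}).
\end{itemize}
The cause of (a) is that the elements of order $n\ge2$ return more energy than they receive, for some multipoles and in some bands of frequencies. It is a classical principle that such a load can be destabilized by a lossless resonator (see \cite{CoHo1988}). Our work consists in finding the bands for every $n$, and in showing that one fixed ball resonates in a band of each order. For (b) and (c) we argue directly in the time domain, and we measure data and errors in the cumulative norms used for retarded boundary integral equations in \cite{HaQiSaSa2017, BrSaSa2018}. Section \ref{sec:add} contains an example that can be checked by hand and a comparison with earlier work.

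\textbf{Remark.} We write $a\lesssim b$ when $a\le Cb$ with a constant that is independent of the finite element space, the radial order, the time, and the source. A function of time is called causal if it vanishes for $t\le0$.

\section{The continuous problem}\label{sec:cont}

\paragraph{Geometric preliminaries.}
Let $\mathcal B\subset\mathbb R^3$ be a bounded convex open set. We assume that its boundary $\Sigma$ is $C^\infty$, with principal curvatures $\kappa_1,\kappa_2>0$ and outward normal $\nu$. The obstacle $\mathcal O$ is a Lipschitz open set, possibly empty, with $\overline{\mathcal O}\subset\mathcal B$. We put
\[
\Omega:=\mathbb R^3\setminus\overline{\mathcal O},\qquad
\Omega_-:=\mathcal B\setminus\overline{\mathcal O},\qquad
\Omega_+:=\mathbb R^3\setminus\overline{\mathcal B},
\]
and assume that $\Omega_-$ is connected. The $L^2$ product and norm on a set $X$ are $(\cdot,\cdot)_X$ and $\|\cdot\|_X$, the $H^k$ norm is $\|\cdot\|_{k,X}$, and $\gamma$ is the trace on $\Sigma$.

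Let $\mu(x):=\operatorname{dist}(x,\mathcal B)$ and $\rho:=1/(1+\mu)$, so that $\rho=1$ in $\Omega_-$. In engineering terms, the virtual sources lie at unit distance behind $\Sigma$. Any other constant distance reduces to this one by scaling. Each $x\in\Omega_+$ can be written uniquely as $y+\mu\nu(y)$ with $y\in\Sigma$, and we use $(y,\rho)\in Q:=\Sigma\times(0,1)$ as coordinates. With $g_i:=\rho+(1-\rho)\kappa_i$ and $G:=g_1g_2$, we have
\begin{equation}\label{eq:coord}
\mathrm dx=\rho^{-4}G\,\mathrm d\rho\,\mathrm dy,\qquad
\partial_\mu=-\rho^2\partial_\rho,\qquad
\Delta\mu=2\rho-\rho^2\,\partial_\rho G/G .
\end{equation}
The function $G$ is smooth and positive on $\overline Q$. It equals $1$ at $\rho=1$ and $\kappa_1\kappa_2$ at $\rho=0$.

\paragraph{Spaces and bilinear forms.}
The \emph{profile} of a function $\phi$ on $\Omega$ is the function $\tilde\phi:=\phi/\rho$ on $Q$. If $\partial_1,\partial_2$ are the derivatives along the principal directions of $\Sigma$, then
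\begin{equation}\label{eq:grad}
\int_{\Omega_+}\rho^\sigma|\nabla\phi|^2
=\int_Q\rho^\sigma G\Big(|\partial_\rho(\rho\tilde\phi)|^2+\sum_{i=1}^2 g_i^{-2}|\partial_i\tilde\phi|^2\Big).
\end{equation}
We will work in the space
\[
\V:=\{\phi\,:\,\phi|_{\Omega_-}\in H^1(\Omega_-),\ \ \tilde\phi\in H^1(Q),\ \ \gamma(\phi|_{\Omega_-})=\tilde\phi(\cdot,1)\},
\]
with $\|\phi\|_\V^2:=\|\phi\|_{1,\Omega_-}^2+\|\tilde\phi\|_{1,Q}^2$. The medium is described by a coefficient $\eta\in L^\infty(\Omega)$, which has a positive lower bound and equals $1$ outside a compact subset of $\mathcal B$. On $\V$ we define the bounded bilinear forms
\begin{align}
\rM(\phi,\psi)&:=(\eta\phi,\psi)_{\Omega_-},\qquad
\rA(\phi,\psi):=(\nabla\phi,\nabla\psi)_\Omega,\nonumber\\
\rC(\phi,\psi)&:=(2\partial_\mu\phi+\phi\Delta\mu,\psi)_{\Omega_+}+(\phi,\psi)_\Sigma
=-2\int_Q\partial_\rho(G^{1/2}\tilde\phi)\,G^{1/2}\tilde\psi+(\phi,\psi)_\Sigma .\label{eq:C}
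\end{align}
The second expression for $\rC$ follows from \eqref{eq:coord}. For a smooth causal function $g$ with values in a Banach space $X$, we write
\[
H_k(g,t|X):=\sum_{j=0}^k\int_0^t\|g^{(j)}(\tau)\|_X\,\mathrm d\tau .
\]

\paragraph{A formulation in retarded time.}
Let $f\in C^\infty(\mathbb R;L^2(\Omega))$ be causal and supported in a fixed compact subset of $\mathcal B$. Let $u\in C^\infty(\mathbb R;H^1(\Omega))$ be the causal solution of
\begin{equation}\label{eq:wave}
\eta\,\ddot u=\Delta u+f\quad\text{in }\Omega,\qquad \partial_\nu u=0\quad\text{on }\partial\mathcal O,
\end{equation}
and set $\phi(t,x):=u(t+\mu(x),x)$. Note that $\phi=u$ in $\Omega_-$. The smoothness of the profile at $\rho=0$ is the classical regularity of the radiation field \cite{Friedlander1962}. We need it in the following form.

\begin{lemma}\label{lem:reg}
The function $\phi$ is causal, belongs to $C^\infty(\mathbb R;\V)$, and satisfies
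\begin{equation}\label{eq:weak}
\rM(\ddot\phi,\psi)+\rC(\dot\phi,\psi)+\rA(\phi,\psi)=(f,\psi)_{\Omega_-}\qquad\forall\psi\in\V .
\end{equation}
There is $\vartheta_0\ge1$ such that, for all $j,q\ge0$ and with constants depending on $j$ and $q$,
\begin{equation}\label{eq:reg}
\|\partial_t^j\tilde\phi(t)\|_{C^q(\overline Q)}\lesssim\sum_{i=0}^{j+q+1}\int_{t-\vartheta_0}^t\|u^{(i)}(\tau)\|_{1,\Omega_-}\,\mathrm d\tau .
\end{equation}
\end{lemma}

\begin{proof}
Take a smooth function $\chi$ that equals $1$ near $\overline{\Omega_+}$ and vanishes near $\overline{\mathcal O}$ and near the supports of $f$ and $\eta-1$. Then $\chi u$ solves the free wave equation with source $g=-2\nabla\chi\cdot\nabla u-u\Delta\chi$, which is supported in a compact set $S\subset\Omega_-$. For $z\in S$ define
\[
d:=\rho|x-z|=|\nu(y)+\rho(y-\nu(y)-z)|,\qquad \vartheta:=|x-z|-\mu=1+(d-1)/\rho .
\]
The function $d$ does not vanish on $\overline Q\times S$ and equals $1$ at $\rho=0$. Hence $1/d$ and $\vartheta$ are smooth on $\overline Q\times S$, and $0\le\vartheta\le\vartheta_0$ for some $\vartheta_0\ge1$. The retarded potential formula gives
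\[
\tilde\phi(t,y,\rho)=\int_S\frac{g(t-\vartheta,z)}{4\pi d}\,\mathrm dz ,
\]
so $\phi$ is causal. To obtain \eqref{eq:reg}, differentiate under the integral sign and bound the maximum of $|g^{(i)}(\cdot,z)|$ on $[t-\vartheta_0,t]$ by the integral of $|g^{(i)}|+|g^{(i+1)}|$ over that interval.

Since $|\nabla\mu|=1$ in $\Omega_+$, the wave equation becomes $2\partial_\mu\dot\phi+\dot\phi\Delta\mu=\Delta\phi$ there. On $\Sigma$ we have $\partial_\nu u=\partial_\mu\phi-\dot\phi$, with $\partial_\mu\phi$ taken from the exterior. Green's formula in $\Omega_-$ and $\Omega_+$ now gives \eqref{eq:weak}. No term appears at infinity, because the integral of $\psi\,\partial_\mu\phi$ over a level surface of $\rho$ is $O(\rho)$.
\end{proof}

\section{A semidiscrete problem}\label{sec:semi}

Let $V_h\subset H^1(\Omega_-)$ be a finite dimensional space whose trace space $X_h:=\gamma V_h$ is contained in $H^1(\Sigma)$. Let $\mathbb P_{n-1}$ be the space of polynomials in $\rho$ of degree less than $n$. The coupled space of radial order $n\ge1$ is
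\[
\V_h^n:=\{\phi\in\V\,:\,\phi|_{\Omega_-}\in V_h,\ \ \tilde\phi\in X_h\otimes\mathbb P_{n-1}\}.
\]
For $\sigma\in\{0,2\}$ we look for a smooth causal function $\phi_h:\mathbb R\to\V_h^n$ such that
\begin{equation}\label{eq:semi}
\rM(\ddot\phi_h,\psi)+\rC(\dot\phi_h,\rho^\sigma\psi)+\rA(\phi_h,\rho^\sigma\psi)=(f,\psi)_{\Omega_-}\qquad\forall\psi\in\V_h^n .
\end{equation}

\paragraph{The two methods.}
An integration by parts in \eqref{eq:C} shows that
\[
\rC(\phi,\psi)=\int_{\Omega_+}(\psi\,\partial_\mu\phi-\phi\,\partial_\mu\psi)+\int_\Sigma\kappa_1\kappa_2\,\tilde\phi(\cdot,0)\,\tilde\psi(\cdot,0).
\]
If $\psi$ is replaced by $\rho^2\psi$, the last integral disappears, and we recover the damping matrix of the Astley--Leis method. The mass matrix of its infinite elements is the integral of $\rho^2(1-|\nabla\mu|^2)\phi\psi$ over $\Omega_+$, which is zero here. Thus \eqref{eq:semi} with $\sigma=2$ is the method of \cite{AsCoCr1998} with normal rays, exact geometry, and exact integration. For $\sigma=0$ the unknowns and the sparsity pattern are the same, and the integral at infinity is kept.

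\paragraph{A hypothesis on the meshes.}
In Sections \ref{sec:inst} and \ref{sec:approx} we let $h\to0$ under the following assumption.
\begin{itemize}
\item[(H)] There are uniformly bounded linear operators $I_h:H^1(\Omega_-)\to V_h$ and $I_h^\Sigma:H^1(\Sigma)\to X_h$ that converge strongly to the identity in these spaces. They satisfy $\gamma I_hv=I_h^\Sigma\gamma v$ whenever $\gamma v\in H^1(\Sigma)$, and $\|v-I_h^\Sigma v\|_{1,\Sigma}\lesssim h^p\|v\|_{p+1,\Sigma}$ for some integer $p\ge1$.
\end{itemize}
These are the usual properties of the Scott--Zhang operator \cite{ScZh1990} for elements of degree $p$, on regular curved meshes that fit $\Sigma$.

\section{Discrete well-posedness}\label{sec:wp}

The estimates will be given in terms of
\[
\rA_\sigma(\phi,\psi):=(\rho^\sigma\nabla\phi,\nabla\psi)_\Omega,\qquad
\tn{\psi}_\sigma^2:=\rA_\sigma(\psi,\psi)+\|\psi\|_{\Omega_-}^2 .
\]
For both values of $\sigma$, this norm controls $\|\psi\|_{1,\Omega_-}$.

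\begin{theorem}\label{th:wp}
Problem \eqref{eq:semi} has a unique solution. There is $c>0$, independent of $V_h$ and $n$, such that
\[
\|\dot\phi_h(t)\|_{\Omega_-}+\tn{\phi_h(t)}_\sigma\lesssim e^{c\sigma t}H_0(f,t|L^2(\Omega_-))\qquad\forall t\ge0 .
\]
Every nontrivial solution $e^{st}\psi$ of the homogeneous equations has $\Re s\le\sigma/4$. For $\sigma=0$,
\begin{equation}\label{eq:energy}
\frac12\frac{\mathrm d}{\mathrm dt}\Big(\rM(\dot\phi_h,\dot\phi_h)+\rA(\phi_h,\phi_h)\Big)
+\int_\Sigma\kappa_1\kappa_2\,|\partial_t\tilde\phi_h(\cdot,0)|^2=(f,\dot\phi_h)_{\Omega_-}.
\end{equation}
\end{theorem}

\paragraph{Three preliminary estimates.}
The form $\rC$ is not bounded in the energy norm. It is enough, however, to measure one of its two arguments in the stronger norm of $\V$.

\begin{lemma}\label{lem:bound}
For $\xi,\psi\in\V$ we have $\tn{\psi}_0\lesssim\|\nabla\psi\|_\Omega$, $\|\rho^{\sigma/2}\tilde\psi\|_Q\lesssim\tn{\psi}_\sigma$, and
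\[
|\rC(\xi,\rho^\sigma\psi)|+|\rA(\xi,\rho^\sigma\psi)|\lesssim\|\xi\|_\V\,\tn{\psi}_\sigma .
\]
\end{lemma}

\begin{proof}
The function $w=\rho\tilde\psi$ vanishes at $\rho=0$. Hardy's inequality gives $\|\tilde\psi\|_Q\le2\|\partial_\rho w\|_Q$, and we also have $\|\psi\|_\Sigma\le\|\partial_\rho w\|_Q$. Together with \eqref{eq:grad} and Poincar\'e's inequality in $\Omega_-$, this proves the first bound, and the second one for $\sigma=0$. The identity $\|w\|_Q^2=\|\psi\|_\Sigma^2-2(w,\rho\,\partial_\rho w)_Q$ gives
\[
\|w\|_Q^2\le2\|\psi\|_\Sigma^2+4\|\rho\,\partial_\rho w\|_Q^2\lesssim\tn{\psi}_2^2 ,
\]
which is the second bound for $\sigma=2$. The bound for $\rC$ now follows from \eqref{eq:C}. The one for $\rA$ follows from $\|\nabla(\rho^2\psi)\|_\Omega\lesssim\|\rho\nabla\psi\|_\Omega+\|w\|_Q$.
\end{proof}

\begin{lemma}\label{lem:diss}
For real $\phi,\psi\in\V$,
\[
\rC(\psi,\rho^\sigma\psi)+\rA(\phi,\rho^\sigma\psi)\ge\rA_\sigma(\phi,\psi)-\tfrac\sigma4\rA_\sigma(\phi,\phi).
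\]
\end{lemma}

\begin{proof}
From \eqref{eq:C} we obtain
\begin{equation}\label{eq:Cpos}
\rC(\psi,\psi)=\int_\Sigma\kappa_1\kappa_2\,\tilde\psi(\cdot,0)^2,\qquad
\rC(\psi,\rho^2\psi)=2\int_Q\rho\,G\tilde\psi^2=2\int_{\Omega_+}\rho^3\psi^2 .
\end{equation}
This settles the case $\sigma=0$. For $\sigma=2$ we use that
\begin{equation}\label{eq:A2}
\rA(\phi,\rho^2\psi)=\rA_2(\phi,\psi)-2\int_{\Omega_+}\rho^3\psi\,\partial_\mu\phi
\end{equation}
and that $2\rho^3(\psi^2-\psi\,\partial_\mu\phi)\ge-\frac12\rho^2|\nabla\phi|^2$.
\end{proof}

\begin{lemma}\label{lem:gronwall}
Let $F$ and $\Lambda$ be smooth and causal, with values in $L^2(\Omega_-)$ and in the dual of $(\V,\tn{\cdot}_\sigma)$ respectively, and let $\|\cdot\|_*$ be the dual norm. If a smooth causal function $e:\mathbb R\to\V_h^n$ satisfies \eqref{eq:semi} with right-hand side $(F,\psi)_{\Omega_-}+\Lambda(\psi)$, then
\[
\|\dot e(t)\|_{\Omega_-}+\tn{e(t)}_\sigma\lesssim e^{c\sigma t}D(t),\qquad
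D(t):=\int_0^t\big(\|F\|_{\Omega_-}+\|\dot\Lambda\|_*\big).
\]
\end{lemma}

\begin{proof}
Let $E^2:=\rM(\dot e,\dot e)+\rA_\sigma(e,e)$, and let $N(t)$ be the maximum of $\|\dot e\|_{\Omega_-}+\tn{e}_\sigma$ on $[0,t]$. We test with $\dot e$, apply Lemma \ref{lem:diss}, and integrate by parts in time. For $\tau\le t$ this gives
\[
\tfrac12E(\tau)^2\le\tfrac\sigma4\int_0^\tau E^2+\int_0^\tau(F,\dot e)_{\Omega_-}+\Lambda(\tau)(e(\tau))-\int_0^\tau\dot\Lambda(e)
\lesssim\sigma\int_0^tN^2+N(t)D(t).
\]
If $\sigma=0$, Lemma \ref{lem:bound} bounds $\|e\|_{\Omega_-}$ by $E$. If $\sigma=2$, we use $\|e(\tau)\|_{\Omega_-}^2\le\int_0^tN^2$. In both cases $N(t)^2\lesssim\sigma\int_0^tN^2+D(t)^2$, and Gronwall's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:wp}]
Extend the forms bilinearly to complex functions and set
\[
\rB_s(\phi,\psi):=s^2\rM(\phi,\psi)+s\,\rC(\phi,\rho^\sigma\psi)+\rA(\phi,\rho^\sigma\psi).
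\]
We apply Lemma \ref{lem:diss} to the real and imaginary parts of the pair $(\phi,s\phi)$, and obtain
\begin{equation}\label{eq:coer}
\Re\big(\bar s\,\rB_s(\phi,\bar\phi)\big)\ge|s|^2(\Re s)\,\rM(\phi,\bar\phi)+\big(\Re s-\tfrac\sigma4\big)\rA_\sigma(\phi,\bar\phi).
\end{equation}
Hence the matrix of $\rB_s$ on $\V_h^n$ is invertible for $\Re s>\sigma/4$, and its inverse stays bounded as $s\to+\infty$. This inverse is rational in $s$. It is therefore the Laplace transform of a constant matrix times the Dirac delta plus a causal exponential polynomial. Convolution with the load vector gives a smooth causal solution. Uniqueness and the estimate follow from Lemma \ref{lem:gronwall}, and \eqref{eq:energy} follows from \eqref{eq:Cpos}.
\end{proof}

\section{Long-time instability}\label{sec:inst}

We now show that the exponential factor in Theorem \ref{th:wp} cannot be removed when $\sigma=2$.

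\begin{theorem}\label{th:inst}
Let $\sigma=2$, let $\Sigma$ be the unit sphere, let $\mathcal O=\emptyset$, and let
\[
\eta=m^2\quad\text{for }|x|<\tfrac12,\qquad \eta=1\quad\text{elsewhere}.
\]
There is $m_0$ such that, for each $m\ge m_0$, there is a real $C^\infty$ source $f$ supported in $[1,2]\times\{|x|\le\frac14\}$ with the following property. For every $n\ge2$ there is $\omega_n>0$ such that, for any family of spaces satisfying {\rm(H)} and all sufficiently small $h$, the solution of \eqref{eq:semi} satisfies
\[
\limsup_{t\to\infty}e^{-\omega_nt}\|\phi_h(t)\|_{1,\Omega_-}=\infty .
\]
\end{theorem}

The exact solution has constant energy for $t\ge2$. The threshold for $h$ may depend on $n$, but the scatterer, the source, and the envelope do not.

\paragraph{Separation of variables.}
We first remove the mesh and keep the radial order. Let $\V^n$ be the space of complex functions in $\V$ with profile in $H^1(\Sigma)\otimes\mathbb P_{n-1}$. Denoting the Laplace transform by a hat, we consider the problem
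\begin{equation}\label{eq:limit}
\hat\phi\in\V^n,\qquad \rB_s(\hat\phi,\psi)=(\hat f(s),\psi)_{\Omega_-}\quad\forall\psi\in\V^n .
\end{equation}
Here $G=1$, and $\rho=1/r$ in $\Omega_+$, where $r=|x|$. We will use a single real normalized spherical harmonic $Y_\ell$, of degree
\[
\ell:=2\quad\text{if }n=2,\qquad \ell:=n+1\quad\text{if }n\ge3 .
\]
Let $L:=\ell(\ell+1)$. Denote by $v(r)/r$, $P(\rho)$, and $\hat f_\ell(r)$ the coefficients of $Y_\ell$ in $\hat\phi|_{\Omega_-}$, in the profile of $\hat\phi$, and in $\hat f$. By \eqref{eq:grad} and \eqref{eq:C}, a weighted test function with profile $Z(\rho)Y_\ell$ produces the exterior contribution
\[
\int_0^1(\mathcal LP)Z\,\mathrm d\rho+\big((s+1)P(1)+P'(1)\big)Z(1),\qquad
\mathcal LP:=-2sP'-(\rho^2P')'+LP .
\]
The interior contributes the boundary term $(v'(1)-v(1))Z(1)$. Taking $Z=\rho^2,\dots,\rho^{n+1}$, we find that for some constant $\lambda$
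\begin{subequations}\label{eq:mode}
\begin{align}
&-v''+(L/r^2+s^2\eta)v=r\hat f_\ell\qquad\text{in }(0,1),\label{eq:modea}\\
&\int_0^1(\mathcal LP)\rho^j\,\mathrm d\rho=\lambda\qquad(2\le j\le n+1),\label{eq:modeb}\\
&v(1)=P(1),\qquad v'(1)=-sP(1)-P'(1)-\lambda .\label{eq:modec}
\end{align}
\end{subequations}
With $\zeta:=-2s$ we have
\begin{equation}\label{eq:tri}
\mathcal L\rho^i=(L-i(i+1))\rho^i+i\zeta\rho^{i-1}.
\end{equation}
Since $\ell\ge n$, the operator $\mathcal L$ is invertible on $\mathbb P_{n-1}$. Therefore \eqref{eq:modeb} determines $P$ as a linear function of $\lambda$, and $P$ is a polynomial in $s$ of degree at most $n-1$.

We normalize by taking $\lambda=(-1)^{n+1}$. Let $v_n(r;s)$ be the solution of
\begin{equation}\label{eq:free}
v''=(L/r^2+s^2)v,\qquad r>0,
\end{equation}
with the Cauchy data \eqref{eq:modec}. It is an entire function of $s$. For $k>0$, the flux
\[
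\Phi_n(k):=\Im\big(v_n'(r;ik)\,\overline{v_n(r;ik)}\big)
\]
does not depend on $r$. An outgoing wave has negative flux, so $\Phi_n(k)>0$ means that the infinite elements supply energy to the interior.

The outgoing and the regular solutions of \eqref{eq:free} are $\sK(sr)$ and $\sI(sr)$, where
\begin{equation}\label{eq:bessel}
W(x):=\sum_{j=0}^\ell\frac{(\ell+j)!}{j!\,(\ell-j)!}\,(2x)^{-j},\quad
\sK(x):=e^{-x}W(x),\quad
\sI(x):=(-1)^\ell\sK(-x)-\sK(x).
\end{equation}
The properties of these functions that we need are collected in the Appendix.

\paragraph{The discrete reflection coefficient.}
The polynomial
\[
T_n(\zeta):=\sum_{j=0}^{n+1}\frac{n+2-j}{j!}\,\zeta^j
\]
is a Taylor polynomial of $(n+2-\zeta)e^\zeta$. Summing the remainder, we can write
\begin{equation}\label{eq:eps}
T_n(\zeta)=(n+2-\zeta)e^\zeta(1-\epsilon),\qquad
\epsilon:=-\frac{\zeta^{n+3}e^{-\zeta}\,\Theta(\zeta)}{(n+3)!\,(n+2-\zeta)},
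\end{equation}
where $\Theta(\zeta):=(n+2)(n+3)\int_0^1t(1-t)^{n+1}e^{t\zeta}\,\mathrm dt$. This is the average of $e^{t\zeta}$ for a probability density with mean $2/(n+4)$. Consequently,
\begin{equation}\label{eq:Theta}
|\Theta(\zeta)|\le1,\qquad |\Theta(\zeta)-1|\le\frac{2|\zeta|}{n+4}\qquad\text{for }\Re\zeta\le0 .
\end{equation}

\begin{lemma}\label{lem:formula}
For $n=2$,
\begin{equation}\label{eq:n2}
v_2(1;s)=-\frac{5s+9}3,\qquad -\frac{v_2'(1;s)}{v_2(1;s)}=s+\frac{18}{5s+9}.
\end{equation}
For $n\ge3$ and $s\ne0$,
\begin{align}
\zeta^2v_n(r;s)&=T_n(\zeta)\,e^{s}\sK(sr)-(-1)^\ell(n+2-\zeta)\,e^{-s}\sK(-sr)\label{eq:form1}\\
&=-(n+2-\zeta)\,e^{-s}\big(\epsilon\,\sK(sr)+\sI(sr)\big).\label{eq:form2}
\end{align}
\end{lemma}

\begin{proof}
Define
\[
R(\rho):=\sum_{i=0}^{n-1}\frac{(-1)^i(n+i+2)!}{(i+2)!\,i!\,(n-1-i)!}\,\rho^i .
\]
A comparison of the residues and of the limits at infinity, as functions of $x$, shows that
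\[
\int_0^1R(\rho)\rho^x\,\mathrm d\rho-\lambda=\frac{(2-x)(3-x)\cdots(n+1-x)}{(x+1)(x+2)\cdots(x+n)} .
\]
Hence $\mathcal LP=R$. Using also the values at $x=0$ and $x=1$, we obtain
\begin{equation}\label{eq:moments}
\int_0^1RZ\,\mathrm d\rho-\lambda Z(1)=(n+1)Z(0)+\frac{Z'(0)}{n+1}\qquad\forall Z\in\mathbb P_{n+1}.
\end{equation}
For $n=2$ we have $R=12-20\rho$ and $P=2-\frac53s-5\rho$, which gives \eqref{eq:n2}.

Now let $\ell=n+1$. By \eqref{eq:tri}, the value of $\mathcal L^{-1}\rho^i$ at $\rho=0$ is $(-\zeta)^ii!$ divided by
\[
\prod_{j=0}^i\big(L-j(j+1)\big)=\frac{(n+i+2)!}{(n-i)!}.
\]
It follows that
\begin{equation}\label{eq:P0}
P(0)=\sum_{i=0}^{n-1}\frac{(n-i)\zeta^i}{(i+2)!}=\frac{T_n(\zeta)-(n+2)-(n+1)\zeta}{\zeta^2}.
\end{equation}
Write $v_n=\alpha v^++\beta v^-$ with $v^\pm(r):=e^{\pm s}\sK(\pm sr)$. The Wronskian $v^+(v^-)'-(v^+)'v^-$ equals $2s$.

To find $\alpha$, we use the polynomial $Z(\rho):=W(-s/\rho)\in\mathbb P_{n+1}$. It solves the adjoint equation $2sZ'-(\rho^2Z')'+LZ=0$, and it has $Z(0)=1$ and $Z'(0)=L/\zeta$. Integration by parts gives
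\[
\int_0^1RZ\,\mathrm d\rho=2sP(0)-\big(2sPZ+P'Z-PZ'\big)(1).
\]
Moreover $v^-(1)=Z(1)$ and $(v^-)'(1)=sZ(1)-Z'(1)$. By \eqref{eq:modec}, \eqref{eq:moments}, and \eqref{eq:P0},
\begin{align*}
2s\alpha=\big(v_n(v^-)'-v_n'v^-\big)(1)&=\big(2sPZ+P'Z-PZ'+\lambda Z\big)(1)\\
&=-\zeta P(0)-(n+1)-\frac{n+2}\zeta=-\frac{T_n(\zeta)}\zeta .
\end{align*}
Thus $\alpha=T_n(\zeta)/\zeta^2$.

The coefficient $\beta$ is also a Wronskian at $r=1$ divided by $2s$, so it is a Laurent polynomial in $s$. It satisfies
\[
\beta=\frac{P(1)}{W(-s)}-\alpha\,\frac{W(s)}{W(-s)} .
\]
As $s\to\infty$, this gives $\beta=O(s^{n-1})$. As $s\to0$, the function $W$ has a pole of order $\ell$ and $\sI(s)=O(s^{\ell+1})$. Hence $W(s)/W(-s)=(-1)^\ell e^{-\zeta}(1+O(s^{2\ell+1}))$. Together with \eqref{eq:eps}, this shows that the Laurent polynomial
\[
\beta+(-1)^\ell(n+2-\zeta)/\zeta^2
\]
is $O(s^{n+1})$ at zero. Since it is $O(s^{n-1})$ at infinity, it vanishes identically. This proves \eqref{eq:form1}, and \eqref{eq:form2} follows from \eqref{eq:eps}.
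\end{proof}

\paragraph{Frequencies at which energy is produced.}
For $s=ik$, the functions $v^\pm$ are complex conjugates and have fluxes $\mp k$. Writing $\theta:=2k$, we obtain for $n\ge3$
\begin{equation}\label{eq:flux}
\Phi_n(k)=\frac{(n+2)^2+\theta^2-|T_n(-i\theta)|^2}{16k^3}
=\frac{(n+2)^2+\theta^2}{16k^3}\,|\epsilon|\,\big(2\cos\varphi-|\epsilon|\big).
\end{equation}
Here $\varphi$ is the argument of $\epsilon$, which by \eqref{eq:eps} is
\begin{equation}\label{eq:phase}
\varphi=\theta-\frac{\ell\pi}2+\arg\Theta(-i\theta)-\arctan\frac\theta{n+2}.
\end{equation}

\begin{lemma}\label{lem:active}
For every $n\ge2$ there is $k>0$ with $\Phi_n(k)>0$.
\end{lemma}

\begin{proof}
For $n=2$, formula \eqref{eq:n2} gives $\Phi_2(k)=k(9-25k^2)/9$. For $3\le n\le8$, we expand the polynomial $((n+1)!)^2\big(|T_n(-i\theta)|^2-(n+2)^2-\theta^2\big)$. The table shows the result and a point where it is negative.
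\[
\begin{array}{c|l|c}
n&\text{polynomial}&\theta^2\\ \hline
3&\theta^6(\theta^2-8)&1\\
4&\theta^8(\theta^2-20)&1\\
5&\theta^8(\theta^4-36\theta^2+180)&28\\
6&\theta^{10}(\theta^4-56\theta^2+756)&28\\
7&\theta^{10}(\theta^6-80\theta^4+2016\theta^2-8064)&1\\
8&\theta^{12}(\theta^6-108\theta^4+4320\theta^2-48384)&1
\end{array}
\]
Let now $n\ge9$ and $0<\theta\le2\pi$. By \eqref{eq:Theta} we have $|\Theta-1|\le4\pi/13<1$. Hence $\arg\Theta$ can be taken continuous and smaller than $\pi/2$ in absolute value, and
\[
0<|\epsilon|\le\frac{(2\pi)^{12}}{11\cdot12!}<0.72 .
\]
By \eqref{eq:phase}, the values of $\varphi$ cover an interval of length greater than $2\pi-\pi/2-2\pi/11>4.1$. At some point of it, $\cos\varphi\ge\cos(\pi-2.05)>0.45$. There the flux \eqref{eq:flux} is positive.
\end{proof}

To treat all orders with one scatterer, we need bands of uniform width, at frequencies at least proportional to $\ell$.

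\begin{lemma}\label{lem:window}
There are constants $\delta,c_0,C_0>0$ and frequencies $k_n\ge\max\{c_0\ell,2\delta\}$ such that, for every $n\ge2$, we have $\Phi_n(k)>0$ for $|k-k_n|\le\delta$, and
\[
v_n(\tfrac12;s)\ne0,\qquad \left|\frac{v_n'(\frac12;s)}{v_n(\frac12;s)}\right|\le C_0\ell
\qquad\text{on }D_n:=\{s:|s-ik_n|\le\delta,\ \Re s\ge0\}.
\]
\end{lemma}

\begin{proof}
Suppose first that $n$ is large. Take $\delta=1/8$, and choose $k_n\in[\ell/10,\ell/10+\pi]$ with $2k_n-\ell\pi/2\in2\pi\mathbb Z$. On $D_n$ we then have $\ell/12\le|s|\le\ell/8$, and \eqref{eq:Theta} gives $|\Theta-1|\le1/2$. By \eqref{eq:eps} and the bound $\ell!\ge(\ell/e)^\ell$,
\begin{equation}\label{eq:epssize}
\frac{|2s|^{\ell+2}}{\ell\,(\ell+2)!}\lesssim|\epsilon|\lesssim(e/4)^\ell\qquad\text{on }D_n .
\end{equation}
For $s=ik\in D_n$, the distance from $\varphi$ to $2\pi\mathbb Z$ is at most $\frac14+\frac\pi6+\frac14<\frac\pi3$. Thus $2\cos\varphi>1>|\epsilon|$, and $\Phi_n(k)>0$.

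Next let $x=s/2$ with $s\in D_n$. Lemma \ref{lem:bessel} gives
\[
|\sK(x)|\gtrsim\ell!\,|x|^{-\ell},\qquad|\sK'(x)|\lesssim|\sK(x)|,\qquad|\sI(x)|+|\sI'(x)|\lesssim|x|^\ell/\ell! .
\]
Combining these bounds with \eqref{eq:epssize}, we obtain
\[
\frac{|\sI(x)|+|\sI'(x)|}{|\epsilon\,\sK(x)|}\lesssim\ell\,\frac{|x/4|^\ell}{\ell!}\le\ell\,(e/64)^\ell .
\]
The right-hand side tends to zero. By \eqref{eq:form2}, it follows that $v_n(\frac12;s)\ne0$ and $|v_n'/v_n|\lesssim|s|\le\ell$.

Finitely many orders remain. For each of them, take $k_n$ from Lemma \ref{lem:active}. A nonzero flux implies $v_n(\frac12;ik_n)\ne0$. By continuity, the statement holds for these orders too after decreasing $\delta$ and $c_0$ and increasing $C_0$.
\end{proof}

\paragraph{A resonance in each band.}
Let $\sJ(z):=zj_\ell(z)$, where $j_\ell$ is the spherical Bessel function, so that $\sJ''=(L/z^2-1)\sJ$. For $r<1/2$, the regular solution of the homogeneous equation \eqref{eq:modea} is $v_{\rm in}(r;s):=\sJ(-imsr)$. We define the entire function
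\[
\Delta_n(s):=\big(v_nv_{\rm in}'-v_n'v_{\rm in}\big)(\tfrac12;s).
\]

\begin{lemma}\label{lem:root}
There is $m_0$ such that, for all $m\ge m_0$ and all $n\ge2$, the function $\Delta_n$ has an isolated zero $s_n\in D_n$ with $\Re s_n>0$.
\end{lemma}

\begin{proof}
The change of variable $z=-ims/2$ maps $D_n$ onto the lower half of the disc with center $mk_n/2$ and radius $m\delta/2$. On this set $|z|\ge mc_0\ell/4$. Where $\sJ(z)\ne0$, the equation $\Delta_n=0$ is equivalent to $g(z)=\Xi(z)$, with
\[
g:=\frac{\sJ'}{\sJ},\qquad \Xi(z):=\frac{v_n'(\frac12;s)}{2z\,v_n(\frac12;s)} .
\]
Take $m_0:=\max\{10/\delta,\ 20/c_0,\ 16C_0/c_0\}$. Then the radius of the half disc is at least $5$, and on the half disc $|L/z^2|\le1/10$ and $|\Xi|\le1/8$. On its diameter, $\Im\Xi>0$ by Lemma \ref{lem:window}.

By Sturm's comparison theorem, $\sJ$ has two real zeros within distance $4$ of the center. Between them there is a point $z_0$ with $\sJ'(z_0)=0$. Let $U:=\{z:|z-z_0|\le\frac14,\ \Im z\le0\}$. We follow the Riccati equation $g'=-1+L/z^2-g^2$ along the radii of $U$, starting from $g(z_0)=0$. As long as $|g|\le1/3$, we have $|g'+1|\le\frac1{10}+\frac19<\frac14$, and therefore
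\[
|g(z)+z-z_0|\le\tfrac14|z-z_0|,\qquad |g(z)|\le\tfrac5{16}<\tfrac13 .
\]
Hence $g$ has no poles in $U$, and these bounds hold in all of $U$. For $0\le\tau\le1$, let
\[
F_\tau(z):=(1-\tau)\big(g(z)-\Xi(z)\big)-\tau\big(z-z_0+\tfrac i8\big).
\]
On the circular part of $\partial U$ we have $|F_\tau+z-z_0|\le\frac3{16}<|z-z_0|$. On the diameter $g$ is real, so $\Im F_\tau<0$. Thus $F_\tau$ does not vanish on $\partial U$. Since $F_1$ has exactly one zero inside $U$, so does $F_0$. Finally, $\Im z<0$ means $\Re s>0$.
\end{proof}

It remains to excite these modes and to put the mesh back.

\begin{proof}[Proof of Theorem \ref{th:inst}]
Let $\mathcal F$ be the Fr\'echet space of real smooth functions supported in $[1,2]\times\{|x|\le\frac14\}$. For $f\in\mathcal F$, define
\[
N_n(f;s):=\int_0^{1/2}r\hat f_\ell(r;s)\,v_{\rm in}(r;s)\,\mathrm dr .
\]
Each $N_n(\cdot\,;s_n)$ is a nonzero continuous linear functional on $\mathcal F$. By Baire's theorem, there is $f\in\mathcal F$ with $N_n(f;s_n)\ne0$ for all $n\ge2$. We fix this $f$, and we fix $n$.

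By Lemma \ref{lem:bound}, \eqref{eq:grad}, and the equivalence of norms on $\mathbb P_{n-1}$, the norm $\tn{\cdot}_2$ is equivalent to $\|\cdot\|_\V$ on $\V^n$. We use it as the Hilbert norm. By \eqref{eq:C} and \eqref{eq:A2}, the difference between $\rB_s$ and the associated bilinear form is bounded in terms of the norms $\|\psi\|_{\Omega_-}+\|\tilde\psi\|_Q$ of its arguments. The embedding of $\V^n$ in $L^2(\Omega_-)\times L^2(Q)$ is compact. Therefore \eqref{eq:limit} has the form
\[
(I+\mathcal K(s))\hat\phi=F(s),
\]
where $\mathcal K(s)$ is compact and polynomial in $s$, and $F$ is entire. By \eqref{eq:coer}, the operator is invertible for large real $s$. By the analytic Fredholm theorem, it is invertible outside a discrete set.

Where it is invertible, \eqref{eq:mode} shows that $v=a(s)v_n$ on $[\frac12,1]$ for some number $a(s)$. Green's identity on $(0,\frac12)$ gives $a(s)\Delta_n(s)=N_n(f;s)$. Let $\Upsilon(\psi)$ be the coefficient of $Y_\ell$ in the trace of $\psi$ on the sphere $r=1/2$. This functional is bounded on $H^1(\Omega_-)$, and
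\[
\Upsilon(\hat\phi(s))=2\,v_n(\tfrac12;s)\,\frac{N_n(f;s)}{\Delta_n(s)} .
\]
By Lemmas \ref{lem:window} and \ref{lem:root}, this function has a pole at $s_n$. Let $\omega_n:=\frac12\Re s_n$. Choose a small circle around $s_n$, contained in $\{\Re s>\omega_n\}$, on which $I+\mathcal K(s)$ is invertible, and an integer $j\ge0$, such that
\begin{equation}\label{eq:contour}
\oint(s-s_n)^j\,\Upsilon(\hat\phi(s))\,\mathrm ds\ne0 .
\end{equation}

Let $\Pi_h$ be the orthogonal projection of $\V^n$ onto $\V_h^n$. The Laplace transform of $\phi_h$ extends meromorphically to $\mathbb C$ and solves $(I+\Pi_h\mathcal K(s))\hat\phi_h=\Pi_hF(s)$. Hypothesis (H) implies that $\Pi_h\to I$ strongly. By compactness, $\Pi_h\mathcal K(s)\to\mathcal K(s)$ in norm, uniformly on the circle. Hence $\hat\phi_h\to\hat\phi$ uniformly on the circle, and \eqref{eq:contour} holds for $\hat\phi_h$ when $h$ is small. So $\Upsilon(\hat\phi_h(s))$ has a pole with $\Re s>\omega_n$. This would be impossible if $\|\phi_h(t)\|_{1,\Omega_-}$ were $O(e^{\omega_nt})$.
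\end{proof}

\section{Approximation properties}\label{sec:approx}

We return to the general setting of Section \ref{sec:cont}. The error to be estimated is
\[
\mathcal E_\sigma(t):=\|(\dot u-\dot\phi_h)(t)\|_{\Omega_-}+\tn{(\phi-\phi_h)(t)}_\sigma ,
\]
which in particular controls $\|(u-\phi_h)(t)\|_{1,\Omega_-}$.

\begin{theorem}\label{th:err}
Let $\sigma\in\{0,2\}$. For every smooth causal function $\phi^*:\mathbb R\to\V_h^n$ and all $t\ge0$,
\begin{equation}\label{eq:cea}
\mathcal E_\sigma(t)\lesssim e^{c\sigma t}H_2(\phi-\phi^*,t|\V).
\end{equation}
If {\rm(H)} holds, then for every integer $q\ge1$, with a constant depending on $q$,
\begin{align*}
\mathcal E_\sigma(t)\lesssim e^{c\sigma t}\Big(&H_2(u-I_hu,t|H^1(\Omega_-))\\
&+h^pH_{p+5}(u,t|H^1(\Omega_-))+n^{-q}H_{q+5}(u,t|H^1(\Omega_-))\Big).
\end{align*}
\end{theorem}

\begin{proof}
Let $\xi:=\phi^*-\phi$ and $e:=\phi^*-\phi_h$. We may use $\rho^\sigma\psi$ as a test function in \eqref{eq:weak}. Therefore $e$ satisfies the equations of Lemma \ref{lem:gronwall} with
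\[
F=\eta\,\ddot\xi,\qquad \Lambda(\psi)=\rC(\dot\xi,\rho^\sigma\psi)+\rA(\xi,\rho^\sigma\psi).
\]
By Lemma \ref{lem:bound}, $D(t)\lesssim H_2(\xi,t|\V)$. The same quantity bounds $\|\dot\xi(t)\|_{\Omega_-}+\tn{\xi(t)}_\sigma$, because $\xi$ is causal. This proves \eqref{eq:cea}.

For $w\in H^1(0,1)$, let $\pi_nw\in\mathbb P_{n-1}$ be the polynomial that agrees with $w$ at $\rho=1$ and whose derivative is the $L^2$ projection of $w'$ onto $\mathbb P_{n-2}$. The usual estimate for Legendre expansions gives $\|w-\pi_nw\|_{1,(0,1)}\lesssim n^{-q}\|w\|_{q+1,(0,1)}$. Let $\phi^*$ be equal to $I_hu$ in $\Omega_-$ and have profile $I_h^\Sigma\pi_n\tilde\phi$. The traces match by (H), so $\phi^*$ takes values in $\V_h^n$. We split
\[
\tilde\phi-I_h^\Sigma\pi_n\tilde\phi=(I-I_h^\Sigma)\tilde\phi+I_h^\Sigma(I-\pi_n)\tilde\phi
\]
and estimate both terms in $H^1(0,1;H^1(\Sigma))$. This gives
\[
\|\tilde\phi-I_h^\Sigma\pi_n\tilde\phi\|_{1,Q}\lesssim h^p\|\tilde\phi\|_{C^{p+2}(\overline Q)}+n^{-q}\|\tilde\phi\|_{C^{q+2}(\overline Q)},
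\]
and the same holds for the time derivatives. Finally, \eqref{eq:reg} and Fubini's theorem give $H_2(\tilde\phi,t|C^k(\overline Q))\lesssim H_{k+3}(u,t|H^1(\Omega_-))$.
\end{proof}

For $\sigma=0$, the rates are thus uniform in time whenever the norms of the exact solution on the right-hand side stay bounded. This may fail for a trapping scatterer, but the convergence itself is still uniform.

\begin{theorem}\label{th:unif}
Let $\sigma=0$, assume {\rm(H)}, and let $f$ vanish for $t\ge t_0$. Then
\[
\sup_{t\ge0}\mathcal E_0(t)\longrightarrow0\qquad\text{as }h\to0\text{ and }n\to\infty,
\]
with no relation required between $h$ and $n$.
\end{theorem}

\begin{proof}
Let $E^2:=\rM(\dot\phi,\dot\phi)+\rA(\phi,\phi)$, and define $E_h$ in the same way from $\phi_h$. Identity \eqref{eq:energy} holds for $\phi$ as well as for $\phi_h$. Hence $E$ and $E_h$ are nonincreasing for $t\ge t_0$.

We claim that $E(t)\to0$. The generator of the unitary group of \eqref{eq:wave} on the energy space has no eigenvalues, by Rellich's uniqueness theorem and unique continuation. The map that takes Cauchy data $(u,\dot u)$ to $u|_{\Omega_R}\in L^2(\Omega_R)$, where $\Omega_R:=\Omega\cap\{|x|<R\}$, is compact. The RAGE theorem \cite[Theorem XI.115]{ReSi1979} says that, under these two conditions, the time averages of $\|u(t)\|_{\Omega_R}$ over $[0,T]$ tend to zero as $T\to\infty$. It applies to every time derivative of $u$. For $t\ge t_0$ and $R$ large, testing the equation with $u^{(i)}$ times a squared cutoff gives
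\[
\|u^{(i)}(t)\|_{1,\Omega_-}\lesssim\|u^{(i)}(t)\|_{\Omega_R}+\|u^{(i+2)}(t)\|_{\Omega_R}.
\]
By \eqref{eq:reg}, we also have $E(t)\lesssim\sum_{i\le2}\int_{t-\vartheta_0}^t\|u^{(i)}\|_{1,\Omega_-}$. So the averages of $E$ tend to zero, and the claim follows by monotonicity.

Now fix $t_1\ge t_0$. By Theorem \ref{th:err} and (H), $\mathcal E_0\to0$ uniformly on $[0,t_1]$. For $t\ge t_1$, Lemma \ref{lem:bound} gives
\[
\mathcal E_0(t)\lesssim E(t)+E_h(t)\le E(t_1)+E_h(t_1)\lesssim E(t_1)+\mathcal E_0(t_1).
\]
Therefore $\limsup\,\sup_t\mathcal E_0(t)\lesssim E(t_1)$, and we let $t_1\to\infty$.
\end{proof}

\section{Some additional issues}\label{sec:add}

\subsection{Elements of order one}
The restriction $n\ge2$ in Theorem \ref{th:inst} is necessary. For $n=1$ the profiles do not depend on $\rho$, and
\[
\rA(\phi,\rho^2\psi)=(\nabla\phi,\nabla\psi)_{\Omega_-}+\int_Q\rho^2G\Big(3\tilde\phi\tilde\psi+\sum_{i=1}^2g_i^{-2}\partial_i\tilde\phi\,\partial_i\tilde\psi\Big).
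\]
This form is symmetric and positive definite. By \eqref{eq:Cpos}, the energy $\rM(\dot\phi_h,\dot\phi_h)+\rA(\phi_h,\rho^2\phi_h)$ is nonincreasing once the source has stopped. Thus, on a sphere, the Astley--Leis method is stable for all scatterers exactly when $n=1$.

\subsection{An elementary example}
The instability can be seen without Bessel functions. Consider the wave equation outside the unit sphere, with the lossless boundary condition $\partial_ru=b\,\ddot u$, where $b>0$. Attach Astley--Leis elements of order two directly to the sphere. By \eqref{eq:n2}, the quadrupole modes $e^{st}$ satisfy
\[
bs^2+1+s+\frac{18}{5s+9}=0,\qquad\text{that is,}\qquad 5bs^3+(9b+5)s^2+14s+27=0 .
\]
By the Routh--Hurwitz criterion, this cubic has roots with positive real part exactly when $b>70/9$.

\subsection{Comparison with existing results}
The instability of \cite{AsHa2006} comes from a nonzero mass matrix in the infinite elements. The one in Theorem \ref{th:inst} is present when that matrix is exactly zero and the damping form is nonnegative. It comes from the unsymmetric term in \eqref{eq:A2}, which is created by the weight $\rho^2$.

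The convergence results of \cite{DeGe1998, DeIh2001} are time-harmonic and use separation of variables. Theorem \ref{th:err} is a time domain result that needs no separation of variables, and it holds for every mesh and every order. It does not imply a convergence theorem at a fixed real frequency.

Solving in retarded time on a compactified domain is also the idea behind hyperboloidal layers \cite{Zenginoglu2011}. Finite element discretizations of these layers are explored in \cite{WeZe2026}, and summation-by-parts schemes in \cite{ReGaKu2026}. The method with $\sigma=0$ can be viewed as a Galerkin scheme of this type on null surfaces. We claim no novelty for the formulation itself, only for its time domain analysis.

\paragraph{Concluding remarks.}
A vanishing mass matrix makes the Astley--Leis method convergent on bounded time intervals, but it does not make it stable on $[0,\infty)$. For the ball of Theorem \ref{th:inst}, no choice of order $n\ge2$ prevents exponential growth on fine meshes. Dropping the weight and keeping the integral at infinity gives, with the same unknowns, a method that converges uniformly in time for that same ball.

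We give no lower bound for the rates $\omega_n$, which may be very small for large $n$. Our analysis does not cover time discretization, quadrature errors, polyhedral envelopes, or a variable distance to the virtual sources.

\section{Appendix: Bounds for spherical Bessel functions}

We add the index $\ell$ to the functions in \eqref{eq:bessel}. In terms of modified spherical Bessel functions, $\sK_\ell(x)=\frac2\pi xk_\ell(x)$ and $\sI_\ell(x)=(-1)^\ell\,2x\,i_\ell^{(1)}(x)$. We use the following facts from \cite[Sections 10.42, 10.49, 10.51, 10.54]{DLMF}. The function $\sK_\ell$ has no zeros with $\Re x\ge0$. For real $k\ne0$,
\begin{equation}\label{eq:modulus}
|W_\ell(ik)|^2=\sum_{j=0}^\ell\frac{(2j)!\,(\ell+j)!}{(j!)^2(\ell-j)!}\,(2k)^{-2j}.
\end{equation}
The derivatives are given by
\[
\sK_\ell'=-\sK_{\ell-1}-\frac\ell x\sK_\ell,\qquad \sI_\ell'=\frac{\ell+1}x\sI_\ell-\sI_{\ell+1}.
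\]
Finally, Poisson's integral gives $|\sI_\ell(x)|\le2e^{|\Re x|}|x|^{\ell+1}/(2\ell+1)!!$.

\begin{lemma}\label{lem:bessel}
Let $\ell\ge1$, $0\le\Re x\le1$, and $\ell/24\le|x|\le\ell$. Then, with absolute constants,
\[
|\sK_\ell(x)|\gtrsim\ell!\,|x|^{-\ell},\qquad|\sK_\ell'(x)|\lesssim|\sK_\ell(x)|,\qquad|\sI_\ell(x)|+|\sI_\ell'(x)|\lesssim|x|^\ell/\ell! .
\]
\end{lemma}

\begin{proof}
The last term of \eqref{eq:modulus} is $((2\ell-1)!!)^2k^{-2\ell}$, and every term is nondecreasing in $\ell$. Hence the rational functions
\[
\frac{(2\ell-1)!!}{x^\ell W_\ell(x)}\qquad\text{and}\qquad\frac{W_{\ell-1}(x)}{W_\ell(x)}
\]
are bounded by $1$ on the imaginary axis. They have no poles in the closed right half plane and are bounded at infinity, so they are bounded by $1$ in that half plane. The lemma follows from this, the formulas for the derivatives, the bound for $\sI_\ell$, and the inequality $(2\ell-1)!!\ge\ell!$.
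\end{proof}

\end{document}
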